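# Volume preserving tangent dynamics with stable and exponentially accurate Lyapunov spectra

Claude

*Autonomous unpublished manuscript*

## Abstract

Tangent vectors align along a chaotic trajectory, and the volume they span collapses. Das and Green prevent the collapse by evolving the vectors with the antisymmetric part of the stability matrix, but the averaged stretching rates of that frame are in general not the Lyapunov exponents. Here, we embed their dynamics in a one-parameter family by adding a logarithmic relaxation of rate $\gamma$ to the equation for the classical density matrix. For every $\gamma>0$, the frame preserves volume and has a bounded condition number, and the density matrix forgets its initial value at rate $\gamma$. We prove that the stretching rates bound every partial sum of the finite-time Lyapunov exponents from above. The bounds improve monotonically as $\gamma$ decreases and converge to the Lyapunov spectrum of any ergodic measure. The error is exponentially small in $1/\gamma$ under a dominated splitting, and also under a spectral gap with exponential large deviations. With a slowly vanishing $\gamma$, the spectrum is exact even when the stability matrix carries errors of vanishing mean, for which the QR method can fail. Linear oscillators, the Hénon–Heiles system, and the Lorenz model illustrate the results.

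> **Chaos draws a small ball of initial conditions into a thin filament. Holding the ball rigid keeps it from degenerating but loses track of the directions in which it stretches. We instead let it deform and relax toward a sphere of the same volume, as an element of a viscoelastic fluid would. The resulting ellipsoid has bounded eccentricity, and its axes measure the Lyapunov exponents. The error has a known sign and, for broad classes of chaotic systems, falls exponentially with the relaxation time.**

## I. Introduction

Liouville's theorem fixes the volume of a phase space element under Hamiltonian flow but does not constrain its shape. In a chaotic system, conservative or not, the vectors spanning the element soon become numerically dependent. Computing the Lyapunov spectrum therefore requires a modified tangent dynamics that keeps the vectors apart and records the stretching it removes.

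Das and Green [1] proposed such a modification within their classical density matrix theory [2]. They evolve a frame with the orthogonal operator $M_-$ generated by the antisymmetric part $A_-$ of the stability matrix. Stretching rates are then expectation values of the symmetric part $A_+$. This frame keeps its volume and angles, but $A_+$ plays no part in steering it. For an overdamped oscillator, its two averaged rates are equal although the two exponents differ (Sec. VI). The eigenbasis of $A_+$, also considered in Ref. [1], gives Ważewski's upper bound [3], which is generally not attained.

Other methods do reach the spectrum. Gram–Schmidt (QR) and singular value methods [4,5] are exact, so they inherit the discontinuous dependence of the exponents on the stability matrix [6]. A recent Riccati method avoids QR and returns the sums of the positive and of the negative exponents [7]. Adapted metrics give robust upper bounds. Bochi and Navas [8], Kawan, Matveev, and Pogromsky [9], and Kawan [10] showed that these bounds can be made arbitrarily tight, using midpoints or barycenters of metrics transported over a time window $T$. Related bounds come from metrics on exterior powers and from polynomial optimization [11]. The guarantee in Refs. [8–10] is that the metric does no worse than the finite-time exponents over the window. Their error is of order $1/T$ even at a non-normal saddle point.

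Here, we ask (1) whether a volume preserving dynamics without collapse can be both stable and convergent to the Lyapunov spectrum, and (2) how fast it can converge. One matrix equation answers both questions. The equation itself has appeared as the log-strain model of viscoelasticity of Alrashdi and Giusteri [12]. Its relaxation term, once normalized, is Beretta's steepest entropy ascent [13], and the contraction of logarithmic flows on positive matrices is known [14]. To our knowledge, its relation to the Lyapunov spectrum (Theorems 2–4) is new.

Section II introduces the density matrix and Sec. III its evolution operator. Section IV gives a Liouville theorem for this operator. Section V treats the stretching rates and their convergence, and Sec. VI contains examples. The proofs are in the Appendix.

## II. Density matrix with relaxation

Consider a $C^1$ flow $\dot x=f(x)$ on a compact invariant set $X\subset\mathbb R^n$, with stability matrix $A=Df$ and propagator $M(t,s)$. Only the linearized equation enters, so $A$ may also be any continuous matrix function over a flow on a compact metric space. Statements about a single trajectory hold for any bounded, piecewise continuous $A(t)$.

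Let $\alpha_1\ge\dots\ge\alpha_n$ be the eigenvalues of $A_+$, and set

$$
W=\sup(\alpha_1-\alpha_n),\qquad \vartheta=\tfrac1n\operatorname{Tr}A,\qquad B=A-\vartheta\mathbb 1 .
$$

We assume $W>0$, since otherwise all exponents coincide. With $\sigma_i$ the singular values in decreasing order, define

$$
L_k(t,s)=\sum_{i\le k}\ln\sigma_i\big(M(t,s)\big),\qquad L_0=0 .
$$

For an ergodic measure $\mu$, with average $\mathbb E_\mu$, Oseledets' theorem [15] gives $L_k(T,0)/T\to\Lambda_k=\lambda_1+\dots+\lambda_k$ almost everywhere and in the mean.

We evolve an invertible density matrix by

$$
\dot\varrho=\{A_+-\langle A_+\rangle,\varrho\}+[A_-,\varrho]-\gamma\big(\ln\varrho-\langle\ln\varrho\rangle\big)\varrho ,\tag{1}
$$

where $\langle Y\rangle=\operatorname{Tr}(Y\varrho)$. The first two terms are those of Refs. [1,2]. The last drives $\varrho$ toward the maximally mixed state. Equation (1) is solved by $\varrho=P/\operatorname{Tr}P$, where the positive definite matrix $P$ obeys

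$$
\dot P=BP+PB^\top-\gamma P\ln P .\tag{2}
$$

Write $P=e^{2H}$. Let $h_1\ge\dots\ge h_n$ be the eigenvalues of $H$, with orthonormal eigenvectors $u_i$ and pure states $\varrho_i=u_iu_i^\top$. We define the instantaneous exponents and the partial sums

$$
r_i=\vartheta+\gamma h_i,\qquad R_k=\sum_{i\le k}r_i,\qquad S_k=\sum_{i\le k}h_i .\tag{3}
$$

Then $\varrho\propto\sum_i e^{2r_i/\gamma}\varrho_i$ has the form of a Gibbs state, with the rates $-r_i$ as its energy levels.

## III. Evolution operators

A frame $V$ with $VV^\top=P$ is generated by

$$
\dot V=\Big(B-\tfrac{\gamma}{2}\ln VV^\top\Big)V .\tag{4}
$$

The right side is smooth on all invertible matrices, including those with equal singular values. It involves no ordering of the vectors and no reorthonormalization.

The frame loses no information about the true dynamics. Put $K=\frac12\ln V^\top V$, so that $HV=VK$. Differentiation confirms that

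$$
M(t,s)=e^{\int_s^t\vartheta\,dt'}\,V(t)\,N(t,s)\,V(s)^{-1},\qquad \partial_tN=\gamma K N,\quad N(s,s)=\mathbb 1 .\tag{5}
$$

In the coordinates $V^{-1}\delta x$, the tangent dynamics thus has the symmetric generator $\vartheta\mathbb 1+\gamma K$, whose eigenvalues are the $r_i$. They are the exact principal stretching rates in the metric $P^{-1}$.

Take $V(0)=\mathbb 1$. At $\gamma=0$, $V$ is the true propagator scaled to unit determinant. As $\gamma\to\infty$,

$$
V(t)\to M_-(t),\qquad r_i(t)\to\alpha_i(t)
$$

for almost every $t>0$ (Appendix B). The operator and the $A_+$ exponents of Ref. [1] are therefore one endpoint of the family. In this limit, the stretching factor in Eq. (5) is generated by the rotated matrix $M_-^\top A_+M_-$, as in Haller's dynamic polar decomposition [16].

## IV. A Liouville theorem without collapse

Let $\kappa=\sigma_1(V)/\sigma_n(V)=e^{h_1-h_n}$. Let $d(P,P')$ be the least $m$ with $e^{-2m}P\le P'\le e^{2m}P$. This is half of Thompson's metric, and it is complete.

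**Theorem 1.** *Let $\gamma>0$ be constant. For every invertible $V(0)$, Eq. (4) has a solution for all $t\ge0$, with the following properties.*

*(i) Volume: $\ln|\det V(t)|=e^{-\gamma t}\ln|\det V(0)|$.*

*(ii) Shape: $\ln\kappa(t)\le e^{-\gamma t}\ln\kappa(0)+(1-e^{-\gamma t})W/\gamma$.*

*(iii) Stability: two solutions along the same trajectory satisfy $d(P(t),P'(t))\le e^{-\gamma t}d(P(0),P'(0))$.*

*(iv) Exactly one $d$-bounded field $P_\gamma(x)$ on $X$ solves Eq. (2) along every trajectory, and it is continuous. Each invariant probability measure on $X$ has a unique invariant extension to the variables $(x,P)$, carried by the graph of $P_\gamma$.*

For $V(0)=\mathbb 1$, the volume is exactly one, $|h_i|\le W/\gamma$, and

$$
\sum_{i=1}^n r_i=\nabla\cdot f
$$

at every instant. The local phase space contraction rate is therefore reproduced exactly. The sine of the angle between any column of $V$ and the span of the others is at least $1/\kappa\ge e^{-W/\gamma}$, so the frame cannot collapse.

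## V. Stretching rates and the Lyapunov spectrum

As in Ref. [1], we accumulate expectation values of $A_+$ over pure states, now taking the eigenstates of $\varrho$. For $V(0)=\mathbb 1$, define

$$
J_k^\gamma(T)=\int_0^T\sum_{i\le k}\operatorname{Tr}(A_+\varrho_i)\,dt=\int_0^TR_k\,dt+S_k(T).\tag{6}
$$

The second equality is derived in Appendix A. The rate $\gamma$ may depend on time.

**Theorem 2.** *Let $0\le\gamma'(t)\le\gamma(t)$ be piecewise continuous. On every trajectory, for all $T$ and $k$,*

$$
L_k(T,0)=J_k^0(T)\le J_k^{\gamma'}(T)\le J_k^{\gamma}(T)\le\int_0^T\sum_{i\le k}\alpha_i\,dt ,\tag{7}
$$

*with equality throughout for $k=n$. If $A$ is replaced by $A+\delta A$, with $\delta A$ piecewise continuous, then*

$$
\big|J_k^\gamma[A+\delta A]-J_k^\gamma[A]\big|\le k\int_0^T\kappa\,\|\delta A\|\,dt ,\tag{8}
$$

*where $\kappa$ is the condition number of the unperturbed frame.*

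Equation (7) joins Ważewski's bound to the exact finite-time exponents by a monotone family. It needs no ergodicity and has no remainder terms.

For long times, define $\Lambda_k^\gamma=\mathbb E_\mu R_k$, evaluated on the field $P_\gamma$.

**Theorem 3.** *Let $\mu$ be any ergodic measure.*

*(i) For constant $\gamma>0$, $J_k^\gamma(T)/T\to\Lambda_k^\gamma$ almost everywhere, and*

$$
\Lambda_k\le\Lambda_k^\gamma\le\int_0^\infty\gamma^2e^{-\gamma s}\,\mathbb E_\mu L_k(s,0)\,ds .\tag{9}
$$

*As $\gamma$ decreases to zero, $\Lambda_k^\gamma$ decreases to $\Lambda_k$. In particular, $\mathbb E_\mu r_i\to\lambda_i$ for every $i$.*

*(ii) Let $\gamma(t)>0$ be continuous and decrease to zero. Then $\det V=1$, $\kappa(t)\le e^{W/\gamma(t)}$, and $J_k^\gamma(T)/T\to\Lambda_k$ almost everywhere. The limit is unchanged when $A$ is replaced by $A+\delta A$, provided*

$$
\frac1T\int_0^Te^{W/\gamma(t)}\|\delta A\|\,dt\to0 .
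$$

*Such a schedule $\gamma(t)$ exists whenever the time average of $\|\delta A\|$ tends to zero.*

For example, $\gamma(t)=W/\ln\ln(t+3)$ gives the exact spectrum with $\kappa(t)\le\ln(t+3)$.

The QR method lacks this robustness, as a variant of Kifer's example [6] shows. Take $A=\operatorname{diag}(1,-1)$, and on each interval $[j^2,j^2+1]$ replace it by the generator of a quarter turn. The mean error is $O(T^{-1/2})$. Each turn exchanges the growing and decaying directions, so the perturbed propagator has norm $e^{O(\sqrt T)}$. Any method that returns the exact exponents of its input therefore reports $0$, whereas the schedule above returns $\lambda_1=1$. Turning once every $p$ time units also gives zero exponents, with mean error $O(1/p)$. So a method that is continuous in the mean error of $A$ must be biased on some systems.

Equation (9) also compares $P_\gamma$ with every other metric. Let $\Gamma(x)^{-1}$ be a continuous metric on $X$ with continuous orbital derivative and principal stretching rates $d_1\ge\dots\ge d_n$. Let $\kappa_\Gamma$ bound the condition number of $\Gamma^{1/2}$. Ważewski's inequality in this metric gives $\mathbb E_\mu L_k(s,0)\le s\,\mathbb E_\mu\sum_{i\le k}d_i+k\ln\kappa_\Gamma$, and hence

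$$
\Lambda_k^\gamma\le\mathbb E_\mu\sum_{i\le k}d_i+k\gamma\ln\kappa_\Gamma .\tag{10}
$$

Without any optimization, $P_\gamma$ comes within $k\gamma\ln\kappa_\Gamma$ of any competing metric.

### Exponential accuracy

The bias is usually far smaller than Eq. (9) suggests. Recall that a *dominated splitting* of index $k$ and rate $\nu>0$ is a continuous invariant splitting $E(x)\oplus F(x)$, with $\dim E=k$, such that

$$
|M(s,0)v'|\le Ce^{-\nu s}|M(s,0)v|
$$

for all $s\ge0$ and all unit vectors $v\in E$ and $v'\in F$.

**Theorem 4.** *Let $1\le k<n$, and let $\gamma>0$ be constant.*

*(i) Gap test. Consider the solution with $V(0)=\mathbb 1$, or the field $P_\gamma$. Suppose that $h_k-h_{k+1}\ge G>0$ on $[t_1,t_2]$ and that $\gamma G\sinh G>kW$. Then*

$$
-\frac{2kW}{\gamma}\le\int_{t_1}^{t_2}R_k\,dt-L_k(t_2,t_1)\le(t_2-t_1)\,\delta+\frac{2kW}{\gamma},
\qquad \delta=\frac{k^2W^2}{2\gamma G\sinh^2G}.\tag{11}
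$$

*(ii) Dominated splitting. The set $X$ has a dominated splitting of index $k$ if and only if $P_\gamma$ passes the gap test on all of $X$ for some $\gamma$. If the splitting has rate $\nu$, then for small $\gamma$ and uniformly over ergodic measures,*

$$
0\le\Lambda_k^\gamma-\Lambda_k\le C'e^{-2\nu/\gamma}.\tag{12}
$$

*(iii) Nonuniform case. Let $\Delta=\lambda_k-\lambda_{k+1}>0$. Suppose that, for some $C,c>0$ and $0<b\le1$,*

$$
\mu\big\{|L_j(s,0)-s\Lambda_j|>s\Delta/20\big\}\le Ce^{-cs^b}\tag{13}
$$

*for $j=k-1,k,k+1$ and all integers $s\ge1$. Then, for some $C',c'>0$ and small $\gamma$,*

$$
0\le\Lambda_k^\gamma-\Lambda_k\le C'\exp(-c'\gamma^{-b}).\tag{14}
$$

Part (i) is a two-sided error bound that can be read from the computed density matrix. The exponent in Eq. (12) is sharp (Sec. VI). Estimates of the form (13) are known for broad classes of random and quasiperiodic linear systems [17]. Under such estimates, the avalanche principle gives an exponentially accurate extrapolation of finite-time exponents [17], but it supplies neither a sign for the error nor a frame.

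Stability and accuracy can be combined. Suppose the bias is $O(e^{-c/\gamma})$ and the mean of $\|\delta A\|$ is at most $\varepsilon$. By Eq. (8), the choice $\gamma=(c+W)/\ln(1/\varepsilon)$ gives a total long-time error $O(\varepsilon^{c/(c+W)})$. Table I summarizes the comparison.

**Table I.** Long-time estimates of $\Lambda_k$.

| Method | Error | Other properties |
|---|---|---|
| $M_-$ frame [1] | Can be of order one | Orthonormal frame |
| $A_+$ eigenbasis [1,3] | Can be of order one | Upper bound |
| QR [4,5] | Zero | Discontinuous in the mean error of $A$ |
| Window $T$ (guarantee of Refs. [8–10]) | Order $1/T$ at a non-normal saddle | Upper bound |
| Eq. (4) | $O(e^{-c/\gamma})$ under Theorem 4(ii), or 4(iii) with $b=1$ | Monotone upper bound, Lipschitz in $A$ |

### Hamiltonian systems

For Hamiltonian flows, $\vartheta=0$ and $A=-\Omega A^\top\Omega^\top$, where $\Omega$ is the symplectic matrix. The inverse $P^{-1}$ solves Eq. (2) with $B$ replaced by $-B^\top$, so $\Omega P^{-1}\Omega^\top$ solves the same equation as $P$. For $P(0)=\mathbb 1$, the two solutions coincide and $H=-\Omega H\Omega^\top$. The generator in Eq. (4) is then a Hamiltonian matrix. Consequently, $V$ is symplectic, and $r_i=-r_{n+1-i}$ at every instant and for every $\gamma$.

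## VI. Case studies

*a. Linear oscillators.—* Let $A$ be a constant $2\times2$ matrix. Denote the eigenvalues of $B_+$ by $\pm a$ and those of $A_-$ by $\pm i\omega_-$, with $a,\omega_->0$. The Lyapunov exponents are $\vartheta\pm\lambda$, where $\lambda=\operatorname{Re}\sqrt{a^2-\omega_-^2}$. The operator $M_-$ is a uniform rotation, so both averaged rates in its frame equal $\vartheta$, whatever the value of $\lambda$.

By uniqueness, $P_\gamma$ is constant. In its eigenbasis, write

$$
P_\gamma=\begin{pmatrix}e^{2h}&0\\0&e^{-2h}\end{pmatrix},\qquad
B=\begin{pmatrix}p&q+\omega_-\\q-\omega_-&-p\end{pmatrix},\qquad p^2+q^2=a^2 .
$$

Equation (2) gives $p=\gamma h$ and $q=\omega_-\tanh2h$. The rates are therefore $\vartheta\pm r$, where $r$ is the unique positive root of

$$
r^2+\omega_-^2\tanh^2(2r/\gamma)=a^2 .\tag{15}
$$

The root falls from $a$ to $\lambda$ as $\gamma$ decreases. If $a>\omega_-$, then $r^2=\lambda^2+\omega_-^2\operatorname{sech}^2(2r/\gamma)$, so

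$$
r-\lambda\sim\frac{2\omega_-^2}{\lambda}\,e^{-4\lambda/\gamma}.\tag{16}
$$

The domination rate is $\nu=2\lambda$, so this attains the exponent in Eq. (12). For comparison, $e^{(B-\lambda)T}$ tends to a rank-one projector of norm $a/\lambda$. The finite-time exponent thus has error asymptotic to $T^{-1}\ln(a/\lambda)$.

The oscillator $\ddot x+\zeta\dot x+\omega^2x=0$ has

$$
\vartheta=-\tfrac12\zeta,\qquad a=\tfrac12\sqrt{\zeta^2+(1-\omega^2)^2},\qquad \omega_-=\tfrac12(1+\omega^2).
$$

Equation (15) then connects the $A_+$ and $A$ entries in Table II of Ref. [1], and the overdamped case converges as in Eq. (16). For $\zeta=0$ and $\omega\ne1$, it gives $r\sim\frac\gamma2|\ln\omega|$. This error is linear in $\gamma$, so the spectral gap in Theorem 4(iii) cannot be dropped.

*b. The Hénon–Heiles system.—* For the potential $\frac12(x^2+y^2)+x^2y-\frac13y^3$, the eigenvalues of $A_+$ are $\pm\sqrt{x^2+y^2}$, each occurring twice. In the central well at energies up to $1/6$, the motion stays in a triangle inscribed in the unit circle, so $W\le2$. On every regular or chaotic orbit there, the frame is symplectic and $\kappa\le e^{2/\gamma}$. Theorem 3 applies to every ergodic measure in the mixed phase space, including those with vanishing exponents.

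*c. The Lorenz model.—* At the classical parameters $(10,28,8/3)$, the attractor is singular hyperbolic [18]. In particular, it has a dominated splitting of index two. For the physical measure, $\lambda_1>\lambda_2=0$ and $\Lambda_3=-41/3$, so $\Lambda_2$ determines the whole spectrum. By Theorem 4(ii), the quantities

$$
\Lambda_2^\gamma\qquad\text{and}\qquad 2+\frac{\Lambda_2^\gamma}{\Lambda_2^\gamma+41/3}
$$

decrease to $\lambda_1$ and to the Kaplan–Yorke dimension, respectively. Both errors are $O(e^{-2\nu/\gamma})$.

## VII. Conclusions

A logarithmic relaxation turns the antisymmetric evolution of Das and Green into the endpoint of a family that converges to the Lyapunov spectrum. The frames preserve volume, cannot collapse, and are symplectic for Hamiltonian flows. Their stretching rates give upper bounds that are monotone in $\gamma$ at every finite time and Lipschitz in the stability matrix. Under the hypotheses of Theorem 4, the bias falls exponentially, or as a stretched exponential, with the memory time $1/\gamma$.

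The method has two costs. Each evaluation of Eq. (4) needs a matrix logarithm, and the condition number can reach $e^{W/\gamma}$, which limits how small $\gamma$ can be in finite precision. As with any trajectory method, averages over $\mu$ also carry a sampling error. Our results are analytical, and we have not tested the numerical performance.

## Appendix

### A. Compound matrices and a comparison lemma

We say that $P$ has *data* $(B,\gamma)$ if it solves Eq. (2). In this section $B$ need not be traceless. Direct differentiation shows that $P^{-1}$ has data $(-B^\top,\gamma)$.

Let $Y^{(k)}$ be the action of $Y$ on $k$-vectors, and let $Y^{[k]}=\partial_\epsilon(e^{\epsilon Y})^{(k)}|_{\epsilon=0}$. Equation (2) reads $\dot P=(B-\gamma H)P+P(B-\gamma H)^\top$, and $\ln P^{(k)}=2H^{[k]}$. Hence $P^{(k)}$ has data $(B^{[k]},\gamma)$.

The largest eigenvalue of $H^{[k]}$ is $S_k$, with eigenvector $u_1\wedge\dots\wedge u_k$. The next is $S_k-g$, where $g=h_k-h_{k+1}$. We also use $\|M^{(k)}\|=e^{L_k}$ and $\|Y^{[k]}\|\le k\|Y\|$. The spectrum of $A_+^{[k]}$ has width at most $kW$.

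The maxima $m(t)=\max_wF(t,w)$ that occur below are locally Lipschitz. For almost every $t$, we have $\dot m=\partial_tF(t,w)$ at any maximizer $w$, because $m-F(\cdot,w)$ has a minimum at $t$. Applied to $P^{(k)}$, this gives

$$
\dot S_k=\sum_{i\le k}u_i^\top B_+u_i-\gamma S_k\tag{A1}
$$

almost everywhere, which proves Eq. (6).

**Lemma 1.** *Let $P$ and $P'$ have data $(B,\gamma)$ and $(B',\gamma')$, with $0\le\gamma'\le\gamma$. Let $m$ be the least number with $P'\le e^{2m}P$, and choose $w\ne0$ with $P'w=e^{2m}Pw$. Define*

$$
\langle Y\rangle_w=\frac{w^\top YPw}{w^\top Pw}=\frac{w^\top YP'w}{w^\top P'w}.
$$

*If $\langle B'-B\rangle_w\le\epsilon(t)$, then almost everywhere*

$$
\dot m\le\epsilon-\gamma'm+(\gamma-\gamma')h_1 .\tag{A2}
$$

*Consequently,*

$$
h_1'(T)+\int_0^T\gamma'h_1'\,dt\le h_1(T)+\int_0^T\gamma h_1\,dt+m(0)+\int_0^T\epsilon\,dt .\tag{A3}
$$

*Proof.* Differentiating $m=\frac12\max_w\ln(w^\top P'w/w^\top Pw)$ gives

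$$
\dot m=\langle B'-B\rangle_w-\gamma'\langle H'\rangle_w+\gamma\langle H\rangle_w .
$$

Put $Q=e^{2m}P\ge P'$. The Löwner–Heinz inequality [19] states that $Q^s\ge P'^s$ for $0\le s\le1$. The function $w^\top(Q^s-P'^s)w$ is therefore nonnegative on $[0,1]$. It vanishes at $s=1$, so its derivative there is nonpositive:

$$
w^\top Q\ln Q\,w\le w^\top P'\ln P'\,w .
$$

Dividing by $2w^\top Qw=2w^\top P'w$ gives $\langle H\rangle_w+m\le\langle H'\rangle_w$. Together with $\langle H\rangle_w\le h_1$, this proves (A2).

Since $h_1'\le m+h_1$, (A2) implies $\dot m+\gamma'h_1'\le\epsilon+\gamma h_1$. Integrating, and using $h_1'\le m+h_1$ again at time $T$, gives (A3). ∎

The comparison of two rates is analogous to the resolvent identity of nonlinear semigroup theory [20].

### B. Volume, shape, and stability

We prove Theorem 1. Since $\operatorname{Tr}H=\ln|\det V|$ and $\operatorname{Tr}B=0$, Eq. (4) gives $d_t\ln|\det V|=-\gamma\ln|\det V|$. This is (i).

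Applying (A1) to $P$ and $P^{-1}$ gives

$$
\dot h_1\le\alpha_1-\vartheta-\gamma h_1,\qquad \dot h_n\ge\alpha_n-\vartheta-\gamma h_n .
$$

These inequalities keep $V$ and $V^{-1}$ bounded on finite intervals, so the solution is global. They also give

$$
d_t\ln\kappa\le W-\gamma\ln\kappa ,\tag{B1}
$$

which proves (ii).

For equal data, (A2) reads $\dot m\le-\gamma m$. Applying it to both orderings of the two solutions proves (iii).

For (iv), start from $\mathbb 1$ at time $-s$ on the trajectory through $x$, and let $P^s(x)$ be the value at time zero. This is continuous in $x$. By (i)–(iii),

$$
d(P^s,P^{s'})\le e^{-\gamma s}W/\gamma\qquad (s'>s).
$$

The uniform limit $P_\gamma$ is continuous and satisfies $\det P_\gamma=1$ and $\kappa\le e^{W/\gamma}$. It solves Eq. (2) by continuous dependence on initial data, and it is unique by (iii). Its graph carries an invariant extension of each invariant measure. The joint dynamics contracts $d(P,P_\gamma(x))$ by at least the factor $e^{-\gamma t}$, so this distance vanishes almost everywhere for any invariant probability measure. This proves (iv).

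Finally, let $V(0)=\mathbb 1$ and $\gamma\to\infty$. Then $P-\mathbb 1=O(1/\gamma)$, and $Y=\frac\gamma2(P-\mathbb 1)$ obeys $\dot Y=\gamma(B_+-Y)+O(1)$. Hence

$$
\gamma H(t)=Y(t)+O(1/\gamma)=\int_0^t\gamma e^{-\gamma(t-s)}B_+(s)\,ds+O(1/\gamma).
$$

This converges boundedly to $B_+(t)$ at each continuity point $t>0$. Thus $r_i\to\alpha_i$ and $B-\gamma H\to A_-$. Gronwall's inequality then gives $V\to M_-$.

### C. Ordering of the finite-time bounds

We prove Theorem 2. Apply (A3) to the $k$th compounds, with $m(0)=0$ and $B'=B$. Adding $k\int_0^T\vartheta\,dt$ to both sides gives $J_k^{\gamma'}\le J_k^\gamma$.

For $\gamma=0$, $V=e^{-\int\vartheta}M$, so $J_k^0=L_k$. The last inequality in Eq. (7) is Ky Fan's maximum principle [19] applied to Eq. (6). For $k=n$, every term equals $\int_0^T\operatorname{Tr}A\,dt$.

For Eq. (8), apply (A3) with equal rates to the perturbed and unperturbed compounds, in both orders. The trace part of $\delta A$ cancels against the change in $k\vartheta$, leaving $\pm\langle\delta A^{[k]}\rangle_w$. This can be evaluated with either solution. Using the unperturbed one,

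$$
\big|\langle\delta A^{[k]}\rangle_w\big|\le\big\|(P^{-1/2}\,\delta A\,P^{1/2})^{[k]}\big\|\le k\kappa\|\delta A\| .
$$

### D. Convergence to the Lyapunov spectrum

We first bound $P_\gamma$ by the history of the trajectory. For a function of the lag $s$, write

$$
\overline F=\int_0^\infty\gamma e^{-\gamma s}F(s)\,ds .
$$

**Lemma 2.** *Let $P$ be a $d$-bounded solution on $(-\infty,0]$, with $B$ bounded and $\gamma>0$ constant. Let $\Phi_s$ be the propagator of $B$ from $-s$ to $0$. For every unit vector $w$,*

$$
\tfrac12\ln w^\top P(0)w\le\overline{\ln|\Phi_s^\top w|},\qquad
\tfrac12\ln w^\top P(0)^{-1}w\le\overline{\ln|\Phi_s^{-1}w|}.\tag{D1}
$$

*Proof.* Let $w(-s)=\Phi_s^\top w$, so that $\dot w=-B^\top w$, and put $y=\frac12\ln w^\top Pw$. Then

$$
\dot y=-\frac\gamma2\,\frac{w^\top P\ln P\,w}{w^\top Pw}\le-\gamma\big(y-\ln|w|\big).
$$

The inequality is Jensen's for the convex function $p\ln p$, with the weights given by $w$ in the eigenbasis of $P$. Since $|y|$ grows at most linearly into the past, integration from $-\infty$ gives the first bound. The second is the first applied to $P^{-1}$. ∎

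Abbreviate $L_j(s)=L_j(0,-s)$ and $\theta(s)=\int_{-s}^0\vartheta\,dt$. Applied to the compounds of $P_\gamma$, Lemma 2 gives

$$
S_j\le\overline{L_j-j\theta}.\tag{D2}
$$

*Proof of Theorem 3(i).* We have $|h_i-h_i'|\le d(P,P')$. Theorem 1 and Birkhoff's theorem therefore give $J_k^\gamma(T)/T\to\Lambda_k^\gamma$. Equation (7) then gives monotonicity and $\Lambda_k\le\Lambda_k^\gamma$.

Averaging (D2), with $\gamma\,\mathbb E_\mu\overline\theta=\mathbb E_\mu\vartheta$, gives the upper bound in Eq. (9). That bound is an average of $\mathbb E_\mu L_k(s,0)/s$ against the probability density $\gamma^2se^{-\gamma s}$. The ratio is bounded and tends to $\Lambda_k$ as $s\to\infty$. Hence the bound tends to $\Lambda_k$ as $\gamma\to0$.

*Proof of Theorem 3(ii).* The volume identity and (B1) hold for time-dependent $\gamma$. For nonincreasing $\gamma$, (B1) gives $\ln\kappa(t)\le W/\gamma(t)$.

Fix $\gamma_0>0$, and apply (A3) from a time after which $\gamma(t)\le\gamma_0$. Together with Eq. (7), this gives

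$$
L_k(T,0)\le J_k^{\gamma}(T)\le J_k^{\gamma_0}(T)+O(1).
$$

Divide by $T$, let $T\to\infty$, and then let $\gamma_0\to0$ along a sequence. The limit is $\Lambda_k$, and Eq. (8) gives the perturbed statement.

If $T^{-1}\int_0^T\|\delta A\|\,dt\to0$, bound this average by a positive continuous function $\varepsilon(T)$ that decreases to zero. The schedule defined by $e^{W/\gamma(t)}=2+\varepsilon(t)^{-1/2}$ then has the required property. ∎

### E. Exponential accuracy

*a. The gap test.—* In Eq. (5), the generator of $N^{(k)}$ is symmetric with largest eigenvalue $\gamma S_k$. Thus $\ln\|N^{(k)}\|\le\int\gamma S_k\,dt$. The two factors $V$ change this logarithm by at most $2kW/\gamma$. This proves the left side of Eq. (11), for every $k$ and without a gap assumption.

For the right side, let $\chi_1=S_k>\chi_2\ge\cdots$ be the eigenvalues of $H^{[k]}$. Choose orthonormal bases with $V^{(k)}\mathsf w_j=e^{\chi_j}\mathsf u_j$, so that the $\mathsf w_j$ are eigenvectors of $K^{[k]}$. Equation (4) gives

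$$
d_t(V^\top V)^{(k)}=2\,V^{(k)\top}(B_+-\gamma H)^{[k]}V^{(k)} .
$$

First-order perturbation theory for the simple top eigenvalue then yields

$$
\mathsf w_j^\top\dot{\mathsf w}_1=\frac{\mathsf u_j^\top B_+^{[k]}\mathsf u_1}{\sinh(\chi_1-\chi_j)},\qquad j>1 .
$$

The squared numerators sum to the variance of $B_+^{[k]}$ in the state $\mathsf u_1$, which is at most $(kW/2)^2$. Hence

$$
|\dot{\mathsf w}_1|\le\beta:=\frac{kW}{2\sinh G}.
$$

Let $\xi(t)=N(t,t_1)^{(k)}\mathsf w_1(t_1)$. Put $p=\mathsf w_1^\top\xi$, $q=|\xi-p\mathsf w_1|$, and $z=q/p$. Wherever $p,q>0$,

$$
\dot p\ge\gamma\chi_1p-\beta q,\qquad \dot q\le\gamma\chi_2q+\beta p,\qquad
\dot z\le\beta-\gamma Gz+\beta z^2 .
$$

The first of these also holds when $q=0$. By hypothesis, $z_0=2\beta/(\gamma G)<1$, so the bound on $\dot z$ is negative at $z=z_0$.

Starting from $p=1$ and $z=0$, we therefore keep $z<z_0$ and $\dot p\ge(\gamma S_k-\beta z_0)p$. Since $\beta z_0=\delta$,

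$$
\ln\|N(t_2,t_1)^{(k)}\|\ge\int_{t_1}^{t_2}\gamma S_k\,dt-(t_2-t_1)\,\delta .
$$

Equation (5) completes the proof of Theorem 4(i).

*b. Gap and angle estimates.—* Let $e$ be a unit $k$-vector at time zero. Define

$$
\ell(s)=-\ln\big|\big(M(0,-s)^{(k)}\big)^{-1}e\big|,\qquad D(s)=2\ell(s)-L_{k-1}(s)-L_{k+1}(s).
$$

Put $v=-\frac12\ln e^\top(P_\gamma^{(k)})^{-1}e$. Lemma 2 gives $S_k\ge v\ge\overline{\ell-k\theta}$.

Let $\phi$ be the angle between $e$ and a top eigenvector of $P_\gamma^{(k)}$. Expanding $e$ in eigenvectors shows that $\sin\phi\le e^{S_k-g-v}$. Now $g=2S_k-S_{k-1}-S_{k+1}$, so both $g$ and $-\ln\sin\phi$ are at least $2v-S_{k-1}-S_{k+1}$. Using (D2), in which the terms containing $\theta$ cancel, we obtain

$$
g\ge\overline D,\qquad \sin\phi\le e^{-\overline D}.\tag{E1}
$$

The derivatives of $\ell$ and $L_j$ lie in $[k\alpha_n,k\alpha_1]$ and $[j\alpha_n,j\alpha_1]$, respectively. Thus $D(0)=0$, and $D$ is Lipschitz with constant $2kW$.

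*c. Dominated splitting.—* Let $e$ span $E$. The angle between $E$ and $F$ is bounded below. Up to bounded errors, the logarithmic singular values of $M(0,-s)$ are therefore those of its restrictions to $E$ and $F$. For large $s$, those on $E$ are the larger ones. Hence $\ell=L_k+O(1)$ and

$$
D(s)=\ln(\sigma_k/\sigma_{k+1})+O(1)\ge\nu s-C_1 .
$$

By (E1), $g\ge G:=\nu/\gamma-C_1$ on all of $X$. For small $\gamma$, the gap test holds with $\delta=O(e^{-2\nu/\gamma})$. Dividing Eq. (11) by $t_2-t_1\to\infty$ proves Eq. (12).

Conversely, suppose the test holds on all of $X$. Use the right side of Eq. (11) for $k$ and its left side for $k\pm1$. This gives

$$
\ln\frac{\sigma_k}{\sigma_{k+1}}\big(M(T,0)\big)=2L_k-L_{k-1}-L_{k+1}\ge(\gamma G-2\delta)T-O(1)
$$

uniformly on $X$. Here $2\delta=\gamma Gz_0^2<\gamma G$. By the theorem of Bochi and Gourmelon [21], a uniform exponential gap between $\sigma_k$ and $\sigma_{k+1}$ on a compact invariant set implies a dominated splitting of index $k$. This proves Theorem 4(ii).

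*d. Large deviations.—* We use the following form of Oseledets' theorem [15]. If $\lambda_k>\lambda_{k+1}$, the top left singular direction of $M(0,-s)^{(k)}$ converges almost everywhere as $s\to\infty$. Its limit $e$ spans an invariant subspace on which $k$-volumes grow at the rate $\Lambda_k$.

The time average of $e^\top A_+^{[k]}e$ is $\Lambda_k$. By (A1), that of $\mathsf u_1^\top A_+^{[k]}\mathsf u_1$ is $\Lambda_k^\gamma$. The two expressions differ by at most $kW\sin\phi$, so (E1) gives

$$
\Lambda_k^\gamma-\Lambda_k\le kW\,\mathbb E_\mu\min\big(1,e^{-\overline D}\big).\tag{E2}
$$

It remains to show that $\overline D$ is large with high probability.

Put $\eta=\Delta/20$. Call an interval of integer length $s$ *good* if its propagator satisfies $|L_j-s\Lambda_j|\le\eta s$ for $j=k-1,k,k+1$. On a good interval, the compound propagator has

$$
\sigma_2/\sigma_1\le e^{-(\Delta-4\eta)s}.
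$$

Suppose that $[-s,0]$, $[-2s,0]$, and all the intervals $[-s-r,-s]$ with integer $r\ge s$ are good. Let $Y_r=M(-s,-s-r)^{(k)}$, with top left singular vector $y_r$. We estimate the motion of $y_r$ as in Raghunathan's proof of Oseledets' theorem [15].

Write $Y_{r+1}=Y_rZ$, where $\|Z\|\|Z^{-1}\|\le e^{kW}$. For any unit $\xi$, the component of $Y_{r+1}\xi$ perpendicular to $y_r$ is at most $\sigma_2(Y_r)\|Z\|$. Also, $\|Y_{r+1}\|\ge\sigma_1(Y_r)/\|Z^{-1}\|$. Therefore

$$
\sin\angle(y_r,y_{r+1})\le e^{kW}e^{-(\Delta-4\eta)r}.
$$

Summing over $r\ge s$ gives $\sin\angle(y_s,e(-s))\le C_2e^{-(\Delta-4\eta)s}$.

It follows that, for every unit $\xi$,

$$
Y_s\xi=\|Y_s\|\big(\tau\,e(-s)+\xi'\big),\qquad |\tau|\le1,\quad |\xi'|\le(C_2+1)e^{-(\Delta-4\eta)s}.
$$

Apply $M(0,-s)^{(k)}$, which stretches $e(-s)$ by $e^{\ell(s)}$, and maximize over $\xi$. The bounds for the good intervals give

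$$
e^{2(\Lambda_k-\eta)s}\le e^{(\Lambda_k+\eta)s}\Big[e^{\ell(s)}+(C_2+1)e^{(\Lambda_k+5\eta-\Delta)s}\Big].
$$

Because $8\eta<\Delta$, we obtain $\ell(s)\ge(\Lambda_k-4\eta)s$ for all $s$ beyond a fixed constant. Then $D(s)\ge(\Delta-10\eta)s=\Delta s/2$.

By Eq. (13), the invariance of $\mu$, and a union bound, this holds for all integers $s\ge\lfloor s_0\rfloor$ outside a set of measure at most $C_3\exp(-c_3s_0^b)$, for large $s_0$. Off that set, the Lipschitz bound gives $D(s)\ge\Delta s/3$ for all real $s\ge s_0$. For smaller $s$, we use $D(s)\ge-2kWs$. Thus

$$
\overline D\ge\frac{\Delta}{3\gamma}-\Big(\frac\Delta3+2kW\Big)\frac{\gamma s_0^2}{2}.
$$

The choice $s_0=\gamma^{-1}\sqrt{\Delta/(\Delta+6kW)}$ makes the right side $\Delta/(6\gamma)$. Equation (E2) now gives

$$
\Lambda_k^\gamma-\Lambda_k\le kW\Big[e^{-\Delta/(6\gamma)}+C_3\exp(-c_3s_0^b)\Big].
$$

This is Eq. (14), and the proof of Theorem 4 is complete. ∎
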